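\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\roman*)}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{shtheorem}{Theorem}
\newtheorem{shcorollary}[shtheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}
\title{The distinguishing number of a finite permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distinguishing number of $G\leq\sym(\Omega)$ is the least number of colours in a colouring of $\Omega$ that no non-identity element of $G$ preserves. It is known exactly for semiprimitive groups, and to within a factor of $48$ for transitive groups. We determine it for every finite permutation group to within an absolute additive constant. The answer is an explicit recursive formula, which also estimates the number of regular orbits on colourings and can be approximated in randomised polynomial time. This answers a question of Devillers, Harper and Morgan about the groups whose distinguishing number is at most a given bound.
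\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\Omega$ be a finite set and let $G\leq\sym(\Omega)$. A \emph{$k$-colouring} is a map from $\Omega$ to $[k]=\{1,\dots,k\}$, and it is \emph{distinguishing} if the identity is the only element of $G$ that preserves it. We write $A(G,k)$ for the number of distinguishing $k$-colourings, so $G$ has $A(G,k)/|G|$ regular orbits on $k$-colourings. The \emph{distinguishing number} $D(G)$ is the least $k$ with $A(G,k)>0$. For the history of this invariant and its relation to bases, see \cite{bailey_cameron}.

Primitive groups are well understood. Following work of Gluck \cite{gluck} and of Cameron, Neumann and Saxl \cite{cns}, the next result was established by Seress \cite{seress} and Dolfi \cite{dolfi}.

\begin{shtheorem}\label{t:seress}
Let $G\leq\sym(n)$ be primitive, with $\alt(n)\not\leq G$. Then $D(G)\leq4$, and $D(G)\leq 2$ if $n>32$.
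\end{shtheorem}

Devillers, Harper and Morgan \cite{dhm_semi} proved that the same bounds hold for semiprimitive groups. Outside this class $D(G)$ can be large for many reasons, and they asked what can be said about the groups for which it is bounded by a given constant. For transitive groups of degree $n$, Duyan, Halasi and Mar\'oti \cite{duyan} showed that
\[
|G|^{1/n}\leq D(G)\leq48\,|G|^{1/n}.
\]
Estimates with a bounded additive error are known for particular families, such as wreath products \cite{chan} and certain groups acting on complete bipartite and crown graphs \cite{cdmr}. Our aim is to give such an estimate for all finite permutation groups.

The model for our result is an imprimitive wreath product. A colouring is distinguishing for $L\wr\sym(m)$ exactly when the $m$ blocks receive colourings from different regular orbits of $L$ (see \cite{chan}). Hence, writing $x_+=\max\{x,0\}$,
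\[
A(L\wr\sym(m),k)=\prod_{i=0}^{m-1}\bigl(A(L,k)-i|L|\bigr)_+.
\]
We will show that every permutation group behaves as if it were assembled from such products, provided that we may change $k$ by a constant.

To make this precise, fix $d_0=10^6$ and $m_0=10^7$. A pair $(m,d)$ is \emph{$k$-tall} if $m\geq m_0$ and either $d<d_0$ or $m\geq(kd)^{10}$. Let $\cS$ be a set of $m$ disjoint $d$-subsets of $\Omega$, where $(m,d)$ is $k$-tall, and let $B$ be their union. We call $\cS$ a \emph{$k$-stack} of $G$, with \emph{support} $B$, if
\begin{enumerate}[label=(S\arabic*)]
\item for each $g\in G$, either $\cS^g=\cS$ or $B^g\cap B=\emptyset$;
\item the group induced on $\cS$ by the pointwise stabiliser $G_{(\Omega\setminus B)}$ contains $\alt(\cS)$.
\end{enumerate}
The members of $\cS$ are its \emph{sheets}. Choose two sheets $\Delta$ and $\Delta'$. The \emph{local group} of $\cS$ is the group induced on $\Delta$ by the elements of $G$ that stabilise $\Delta$ and fix every point outside $\Delta\cup\Delta'$. A $k$-stack is \emph{maximal} if its support is maximal under inclusion. By Lemma~\ref{l:laminar}, the maximal $k$-stacks have disjoint supports.

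Let $B_1,\dots,B_r$ be the supports of the maximal $k$-stacks with $d=1$. We call these \emph{twin classes} and write $m_i=|B_i|$. Let $G_0=G\cap\prod_i\sym(B_i)$, and note that $G_0$ contains $\prod_i\alt(B_i)$. Say that $I\subseteq[r]$ is \emph{free} if every element of $G_0$ that is even on $B_i$ for all $i\notin I$ is even on every $B_i$. With $(x)_m=\prod_{i=0}^{m-1}(x-i)_+$, put
\begin{equation}\label{e:Y}
Y(G,x)=\sum_{I\text{ free}}\ \prod_{i\in I}\binom{m_i}{2}(x)_{m_i-1}\prod_{i\notin I}(x)_{m_i}.
\end{equation}
This is the number of $x$-colourings of $\bigcup_iB_i$ that are distinguishing for $G_0$: each $B_i$ contains at most one pair of points of equal colour, and $I$ records where such pairs occur. If $r=0$, then $Y(G,x)=1$. Finally, define recursively
\begin{equation}\label{e:F}
F(G,k)=k^{n_1}\,Y(G,k)\prod_{\cS}F(\cS),\qquad F(\cS)=\prod_{i=0}^{m-1}\bigl(F(L,k)-i|L|\bigr)_+.
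\end{equation}
Here $n_1$ is the number of points outside the supports of all $k$-stacks, $\cS$ runs over the maximal $k$-stacks with $d\geq2$, and $m$ and $L$ are the number of sheets and the local group of $\cS$. Let $\delta(G)$ be the least positive integer such that $F(G,k)>0$ for all $k\geq\delta(G)$.

\begin{shtheorem}\label{t:main}
There is an absolute constant $c_0$ such that $|D(G)-\delta(G)|\leq c_0$ for every finite permutation group $G$.
\end{shtheorem}

For example, a primitive group that does not contain the alternating group has no stacks, so $\delta(G)=1$, while $\delta(\sym(n))=n$ for $n\geq m_0$. Theorem~\ref{t:main} follows from a stronger result, which counts the distinguishing colourings.

\begin{shtheorem}\label{t:count}
There are absolute constants $c$ and $k_0$ such that
\[
A(G,k-c)\leq F(G,k)\leq A(G,k+c)
\]
for every finite permutation group $G$ and every $k\geq k_0$.
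\end{shtheorem}

Our constants are very large and we have not tried to reduce them. In particular, we do not distinguish $D(G)=2$ from $D(G)=3$, as \cite{dhm_semi} does for semiprimitive groups.

The first consequence answers the question from \cite{dhm_semi}. Up to an additive constant, the only obstruction to a distinguishing colouring is a stack with too many sheets.

\begin{shcorollary}\label{c:obstruction}
Let $G$ be a finite permutation group and let $k\geq k_0$.
\begin{enumerate}
\item If $D(G)>k+c$, then $G$ has a $k$-stack whose number of sheets exceeds the number of regular orbits of its local group on $(k-c)$-colourings.
\item If $G$ has a $k$-stack whose number of sheets exceeds the number of regular orbits of its local group on $(k+c)$-colourings, then $D(G)>k-c$.
\end{enumerate}
\end{shcorollary}

The second consequence is that the formula is effective. Recall that the distinguishing number of a graph is that of its automorphism group.

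\begin{shcorollary}\label{c:algorithm}
There is a randomised polynomial-time algorithm which, given generators for $G\leq\sym(n)$, with high probability computes $D(G)$ to within an absolute additive constant. For graphs, the same accuracy can be achieved in randomised quasipolynomial time.
\end{shcorollary}

Several ideas in the proofs have earlier sources. Passing colours through a tree of blocks goes back to \cite{gluck,dolfi}, and the linking of alternating groups between different blocks is central in \cite{duyan}. Lemma~\ref{l:primitive} is a form of Cameron's estimate \cite{cameron}. The use of cycles of large prime length to localise an alternating group is a classical device going back to Jordan. We depend on the Classification of Finite Simple Groups through Theorem~\ref{t:seress} and through Mar\'oti's bound \cite{maroti}.

In Section~\ref{s:reductions} we describe the structure of stacks, and we reduce the breaking of all other symmetries to a list of local conditions. In Section~\ref{s:probability} we show that a random colouring meets these conditions with probability $e^{-O(n/k)}$, a loss which a constant number of extra colours repays. The main results are proved in Section~\ref{s:proof}.

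\section{Reduction lemmas}\label{s:reductions}

From now on, $c$ is a sufficiently large absolute constant, $k_0$ is sufficiently large in terms of $c$, and $k\geq k_0$ is fixed. We write $K=k+c$, and $C$ denotes absolute constants that do not depend on $c$. We shorten $k$-tall and $k$-stack to \emph{tall} and \emph{stack}. Observe that $d\leq m/10$ if $(m,d)$ is tall. The group induced on a set $B$ by its stabiliser in $G$ is denoted $G^B$.

\begin{lemma}\label{l:stack}
Let $\cS$ be a stack of $G$ with $m$ sheets, support $B$ and local group $L$. We can identify $B$ with $\Delta\times[m]$, with sheets $\Delta\times\{i\}$, so that the following hold. Here $(h_1,\dots,h_m)\pi$ is the permutation $(\alpha,i)\mapsto(\alpha^{h_i},i^\pi)$, extended by the identity outside $B$.
\begin{enumerate}
\item $G$ contains the group $T=\alt(m)$ acting on the second coordinate.
\item $G$ contains $(l_1,\dots,l_m)$ whenever all $l_i\in L$ and $l_1\cdots l_m\in L'$.
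\item Each element of $G^B$ has the form $(h_1,\dots,h_m)\pi$, where the $h_i$ lie in a single coset of $L$ in $N_{\sym(\Delta)}(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an element of $G$ a \emph{pure $j$-cycle} if it has order $j$, permutes $j$ sheets cyclically and fixes all other points. Choose a prime $p$ with $m/4<p\leq m/2$. By (S2), every $p$-cycle on $\cS$ is induced by a $p$-element of $G_{(\Omega\setminus B)}$. The sheets have fewer than $p$ points, so this element is a pure $p$-cycle. The commutator of two pure $p$-cycles that move exactly one common sheet is a pure $3$-cycle, and every $3$-cycle on $\cS$ arises in this way.

Number the sheets $\Delta_1,\dots,\Delta_m$, and let $\tau_3$ be a pure $3$-cycle inducing $(1,2,3)$. For $j>3$, conjugate $\tau_3$ by a pure $3$-cycle that fixes $\Delta_1$ and $\Delta_2$ and maps $\Delta_3$ to $\Delta_j$. This gives a pure $3$-cycle $\tau_j$ which induces $(1,2,j)$ and agrees with $\tau_3$ on $\Delta_1$. Identify $\Delta_1$ with $\Delta_2$ by $\tau_3$, and $\Delta_2$ with $\Delta_j$ by $\tau_j$ for $j\geq3$. Then the $\tau_j$ generate $T$, which proves (i).

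Suppose that $x=(l,l_2,l_3,1,\dots,1)\in G$. With $\tau=(1,4,5)\in T$ we have
\begin{equation}\label{e:comm}
[x,\tau]=(l^{-1},1,1,l,1,\dots,1).
\end{equation}
Conjugating by $T$, we see that $l\in L$, and that for every $l\in L$ the group $G$ contains the element with entries $l$ and $l^{-1}$ on any two given sheets and trivial entries elsewhere. The commutator of $(l,l^{-1},1,\dots)$ and $(l',1,l'^{-1},1,\dots)$ is $([l,l'],1,\dots,1)$. Thus $(L')^m\leq G$, and (ii) follows.

Let $g\in G$ act on $B$ as $(h_1,\dots,h_m)\pi$, and let $i,j,u$ be distinct. Multiplying $g$ on the right by an element of $T$, we may assume that $\pi$ fixes $i$, $j$ and $u$. If $\tau=(i,j,u)\in T$, then $g^{-1}\tau g\tau^{-1}$ is supported on these three sheets, fixes each of them and has entry $h_i^{-1}h_j$ on the $i$th. Hence $h_i^{-1}h_j\in L$. Conjugating by $g$ the elements supported on sheets $i$ and $j$ shows that $h_i$ normalises $L$. This proves (iii).
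\end{proof}

\begin{lemma}\label{l:laminar}
If the supports of two distinct stacks of $G$ meet, then one of them lies in a sheet of the other stack.
\end{lemma}

\begin{proof}
Let the stacks be $\cS$ and $\tilde\cS$, and use the notation of Lemma~\ref{l:stack} for both. Suppose that $T$ does not stabilise $\tilde B$. By (S1), some $3$-cycle in $T$ moves every point of $\tilde B$, so $\tilde B$ lies in the union of three sheets of $\cS$. If $\tilde B$ meets $\Delta_1$, then $\tilde B$ is invariant under the stabiliser of $\Delta_1$ in $T$, which is transitive on the other sheets. Hence $\tilde B\subseteq\Delta_1$.

We may therefore assume that $T$ stabilises $\tilde B$, that $\tilde T$ stabilises $B$ and that $m\geq\tilde m$. Now $T$ has an orbit of size $m>\tilde d$ in $\tilde B$, so it acts non-trivially on $\tilde\cS$. Thus $m=\tilde m$ and this action is natural. The support of a $3$-cycle in $T$ then contains three sheets of $\tilde\cS$, so $\tilde d\leq d$, and $\tilde d=d$ by symmetry. Intersecting the supports of two $3$-cycles gives $\cS=\tilde\cS$, a contradiction.
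\end{proof}

\begin{lemma}\label{l:cyclic}
Let $G\trianglelefteqslant H\leq\sym(n)$, where $n\geq2$ and $H/G$ is cyclic. Then $G$ and $H$ have the same stacks, with the same local groups, and
\[
Y(H,k+1)\geq 2Y(G,k)/n^2.
\]
\end{lemma}

\begin{proof}
For a stack of $H$, the group $T$ and the commutators in \eqref{e:comm} lie in $H'\leq G$. It is therefore a stack of $G$, with the same local group. Conversely, $H$ permutes the stacks of $G$, so these satisfy (S1) for $H$ by Lemma~\ref{l:laminar}.

The parities of the elements of $G_0$ on the twin classes form a subspace of $\mathbb F_2^r$, which has codimension at most $1$ in the corresponding subspace for $H_0$. Hence, if $I$ is free for $G$, then either $I$ or some $I\setminus\{i\}$ is free for $H$. Since $(k)_{m-1}\leq(k+1)_m$, the term for $I$ in $Y(G,k)$ is at most the term for $I$, or at most $\binom{m_i}2$ times the term for $I\setminus\{i\}$, in $Y(H,k+1)$. It remains to note that $1+\sum_i\binom{m_i}2\leq n^2/2$.
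\end{proof}

We now turn to the action of $G$ outside the maximal stacks. A \emph{site} is the support of a maximal stack, or a singleton that lies in no such support. The sites partition $\Omega$ and are permuted by $G$. On each orbit of sites, fix a maximal chain of $G$-invariant partitions. The blocks of these partitions, regarded as subsets of $\Omega$, are the \emph{nodes} of a forest whose leaves are the sites. A node $v$ that is not a site is the union of $m\geq2$ \emph{children} of a common size $s$, on which its stabiliser induces a primitive group $P_v$.

We call $v$ \emph{wide} if $\alt(m)\leq P_v$ and $(m,s)$ is tall, and \emph{small} if it is not wide and $s<d_0$. Every node inside a small node is small or a singleton. The \emph{cells} are the maximal small nodes, together with the sites that lie in no small node. They partition $\Omega$, they are permuted by $G$, and they include the supports of all maximal stacks. A node that properly contains a cell is \emph{upper}.

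A \emph{unit} will be a set of disjoint upper nodes, each with the same number $m$ of children, together with a grouping of these children into $m$ \emph{parts}. Each part is the union of one child of each node, and each element of $G$ that fixes all the nodes of the unit is required to permute the parts. We say that $g\in G$ \emph{respects} the unit if it moves one of its nodes or fixes all of its parts.

\begin{lemma}\label{l:units}
There is a family of units, no two of which share a node, with the following properties.
\begin{enumerate}
\item The parts of each unit have size $d\geq d_0$. Moreover, either $m<(kd)^{10}$, or the unit is a single node $v$ with $\alt(m)\not\leq P_v$.
\item Suppose that $g\in G$ respects every unit, and that $g$ acts trivially on every cell that it fixes, other than twin classes. Then $g$ fixes every cell.
\end{enumerate}
\end{lemma}

\begin{proof}
Each upper node that is not wide forms a unit by itself, with its children as parts. Such a node is not small, so (i) holds for it.

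Fix $m\geq m_0$. Call a cell or an upper node \emph{heavy} if it has size at least $m/4$, and \emph{light} otherwise. Let $N\trianglelefteqslant G$ consist of the elements that fix all heavy cells and heavy upper nodes, and act trivially on each heavy cell that is not a twin class. Let $\mathcal W$ be the set of heavy upper nodes with light children. These nodes are disjoint. For $w\in\mathcal W$, let $N_w$ be the kernel of $N$ on the children of $w$.

Let $v$ be a wide node with $m$ children, so $v\in\mathcal W$, and suppose that $N_v\neq N$. As $N/N_v$ is normal in $P_v$, it is $\alt(m)$ or $\sym(m)$. Put
\[
\mathcal U(v)=\{w\in\mathcal W: N_w\leq N_v\}.
\]
Assume that every $w\in\mathcal U(v)$ is wide. Then $N/N_w$ is an alternating or symmetric group with quotient $N/N_v$, so $w$ has $m$ children and $N_w=N_v$. In particular, $\mathcal U(w)=\mathcal U(v)$. Group the children of the nodes in $\mathcal U(v)$ into $m$ parts according to their stabilisers in $N$, and let $d$ be the size of a part. We add this unit to our family. Distinct units of this kind share no node, and $G$ permutes them.

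To prove (i), it suffices to show that $(m,d)$ is not tall. Suppose that it is, let $\cS$ be the set of parts and let $B$ be their union. We have just seen that (S1) holds. For $w\in\mathcal W\setminus\mathcal U(v)$, the image of $N_w$ in $N/N_v$ is a non-trivial normal subgroup, so it contains $\alt(m)$. Taking iterated commutators, the same is true of the intersection of these $N_w$.

Let $p$ be a prime with $m/4<p\leq m/2$, and let $h$ be a $p$-element of this intersection that induces a given $p$-cycle on $\cS$. Then $h$ acts trivially on every light node that it fixes. Each point outside $B$ lies in a heavy cell, in a child of some $w\in\mathcal W\setminus\mathcal U(v)$, or in a light root of the forest. Hence, outside $B$, the element $h$ moves only points of heavy twin classes. It is even on each of these, so by Lemma~\ref{l:stack}(i) we can modify it to fix them pointwise. The $p$-cycles generate $\alt(m)$, so (S2) holds and $\cS$ is a stack. But the support of a stack lies in a single cell, whereas $B$ contains at least $m$ cells. This contradiction proves (i).

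Now let $g$ be as in (ii), and suppose that $g$ moves a cell. Call an upper node \emph{active} if $g$ fixes it but moves one of its children. The roots are fixed, so active nodes exist, and they are all wide because $g$ respects the units. Choose an active node $v$ whose number of children $m$ is as large as possible, and use the notation above for this $m$.

The children of an active node have size at most $m/10$. If $g$ moved a heavy node, then the lowest fixed ancestor of that node would be active and would have heavy children, which is impossible. Thus $g\in N\setminus N_v$. If some $w\in\mathcal U(v)$ is not wide, then $g\in N_w\leq N_v$, since $g$ respects the unit $\{w\}$. Otherwise $\mathcal U(v)$ is a unit, and again $g\in N_v$. This contradiction proves (ii).
\end{proof}

Fix a family of units as in Lemma~\ref{l:units}. The next lemma shows that short labels on the cells are enough to deal with all of them at once. For $s\geq1$, put
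\[
\beta(s)=\tfrac1{50}\min\{\sqrt s,1000\},\qquad X(s)=\lceil k^{\beta(s)}s^{10}\rceil.
\]
The function $\beta$ is subadditive, with $\beta(1)=1/50$ and $\beta(s)=20$ for $s\geq d_0$. As $k$ is large,
\begin{equation}\label{e:X}
X(s)^{20}\leq\min\{k^{0.9s},(ks)^{500}\}.
\end{equation}

\begin{lemma}\label{l:labels}
There is a function $b^*$ on the cells, with $b^*(w)\in[X(|w|)^{10}]$, that has the following property for every unit. If $g\in G$ and $b^*(w^g)=b^*(w)$ for all cells $w$ contained in the nodes of the unit, then $g$ respects the unit.
\end{lemma}

\begin{proof}
Let $m\geq2$ and $s\geq1$, and write $W=X(s)^9$ and $i=\min\{m,2000\}$. Since $\beta(ms)\leq i\beta(s)/\sqrt2$, we have $X(ms)^{10}\leq2^{10}W^{0.8i}m^{100}$. The number of multisets of size $m$ from $[W]$ is at least $W^i/i!$, and also at least $m^{1000}/1000!$. It is therefore at least $C^{-1}W^{0.9i}m^{100}$, which exceeds $X(ms)^{10}$. Fix a surjection $\varphi_{m,s}$ from this set of multisets onto $[X(ms)^{10}]$.

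Identify $[X^{10}]$ with $[X]\times[X^9]$. A function $b^*$ gives each cell $u$ a \emph{code} $(x(u),y(u))=b^*(u)$. Recursively, if an upper node has $m$ children of size $s$, then let its code be the image under $\varphi_{m,s}$ of the multiset of the values $y(u)$ of its children. An element that preserves $b^*$ on the cells inside a node maps that node to one with the same code. Working down from the roots, we can choose $b^*$ so that $x(u)$ takes an arbitrary prescribed value at every node $u$ other than a root.

It remains to prescribe $x$ on the children of the nodes of each unit. If the unit is a single node $v$ with $\alt(m)\not\leq P_v$, then we use a distinguishing colouring for $P_v$, which exists by Theorem~\ref{t:seress}. Otherwise $m<(kd)^{10}$, where $d=s_1+\dots+s_t\geq d_0$ and the $s_j$ are the sizes of the children that form a part. Now $\sum_j\beta(s_j)\geq\max\{20,t/50\}\geq10+t/100$, so
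\[
\prod_jX(s_j)\geq k^{10}k^{t/100}\prod_js_j^{10}\geq k^{10}t^{10}\max_js_j^{10}\geq(kd)^{10}>m.
\]
We can therefore give the $m$ parts distinct $t$-tuples of $x$-values.
\end{proof}

\section{Probabilistic methods}\label{s:probability}

We say that a random variable is \emph{$q$-spread} if it takes each value with probability at most $q$.

\begin{lemma}\label{l:primitive}
Let $P\leq\sym(m)$ be primitive, where $m<m_0$ or $\alt(m)\not\leq P$. Give the points independent $q$-spread labels. Then the probability that a non-identity element of $P$ preserves the labels is at most $Cq$.
\end{lemma}

\begin{proof}
We may assume that $q\leq1/4$. An element $h$ that moves $s(h)\geq2$ points preserves the labels with probability at most $q^{s(h)/2}\leq4q\,2^{-s(h)}$. It suffices to bound $\sum_{h\neq1}2^{-s(h)}$, and for this we may assume that $m$ is large.

We have $s(h)\geq\sqrt m/2$ by \cite[Theorems~5.3A and~5.4A]{dixon}, which settles the case $|P|\leq m^{1+\log_2m}$. By \cite[Theorem~1.1]{maroti}, in the remaining case $P\leq\sym(l)\wr\sym(t)$ acts on the $t$-tuples of $i$-subsets of $[l]$, where $i\leq l/2$ and $it\geq2$. An element that permutes the coordinates non-trivially moves at least $m/2$ points, and any other non-identity element moves at least $m/l$ points.

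If $it\geq3$, then $l\leq Cm^{1/3}$ and $\log|P|\leq Cm^{1/3}\log^2m$, so the sum is bounded. If $it=2$, then $l\geq\sqrt m$ and $\log|P|\leq C\sqrt m\log m$, so only the elements of the base group matter. At most $(2l)^{2j}$ of these move exactly $j$ of the $tl$ underlying letters, and each such element has $s(h)\geq j(l-2)/2$. Again the sum is bounded.
\end{proof}

\begin{lemma}\label{l:small}
Let $v$ be a small node or a singleton site. Then $A(G^v,K)\geq K^{|v|}(1-C/k)^{|v|-1}$, and $G^v$ has at least $\max\{k,k^{0.9|v|}\}$ regular orbits on $K$-colourings.
\end{lemma}

\begin{proof}
We use induction on $|v|$, the case $|v|=1$ being clear. Give each child $u$ of $v$ an independent, uniformly random colouring that is distinguishing for $G^u$, and label $u$ by the $G$-orbit of the pair consisting of $u$ and its colouring. These labels are $(1/k)$-spread. By Lemma~\ref{l:primitive}, with probability at least $1-C/k$ they have trivial stabiliser in $P_v$, in which case the colouring of $v$ is distinguishing for $G^v$. This proves the first bound.

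For every small node $w$ with $m$ children we have $|P_w|\leq m_0^m$, because a primitive group of degree $m$ that does not contain $\alt(m)$ has order at most $4^m$ by \cite{praeger_saxl}. Hence $|G^v|\leq m_0^{2|v|}$, and the second bound follows from the first.
\end{proof}

For the rest of this section, the cells $w$ carry independent random labels
\[
(a(w),b(w))\in[X^{10}]\times[X^{10}],\qquad X=X(|w|),
\]
where each pair has probability between $1/(2X^{20})$ and $2/X^{20}$. The \emph{histogram} of a union of cells is the multiset of the values $a(w)$ of these cells.

\begin{lemma}\label{l:histogram}
The histogram of a union of cells with $d\geq d_0$ points in total is $(kd)^{-25}$-spread.
\end{lemma}

\begin{proof}
Let $q$ be the largest probability of a value of the histogram, and let $t$ be the number of cells. By independence, this largest probability does not decrease if we discard some cells. Note that $a(w)$ is $2k^{-10\beta(|w|)}|w|^{-100}$-spread.

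We can choose at most $1000$ of the cells so that their values of $\beta(|w|)$ sum to at least $20$. Therefore $q\leq Ck^{-200}$.

We claim that $q\leq Cd^{-50}$ as well. If $t\leq\sqrt d$, then some cell has size at least $\sqrt d$ and the claim is immediate. Otherwise, consider the residues of the $a(w)$ modulo $201$. Each residue occurs with probability at least $1/603$. We may therefore generate the residue of each cell by first deciding, with probability $1/3$, that it is to be uniformly distributed. Except with probability at most $Ce^{-t/C}$, at least $t/4$ of the residues are uniform, and their multiset then has a multinomial distribution, which is $Ct^{-100}$-spread. This proves the claim.

Taking the geometric mean of the two bounds gives $q\leq Ck^{-100}d^{-25}\leq(kd)^{-25}$.
\end{proof}

\begin{lemma}\label{l:random}
Let $\nu$ be the number of cells. With probability at least $e^{-\nu/k}$, every element of $G$ that preserves the labels respects every unit.
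\end{lemma}

\begin{proof}
First reveal the values $a(w)$. Call a unit \emph{good} if every element of $G$ that preserves $a$ respects it, and \emph{bad} otherwise. Consider a unit with $m$ parts of size $d$. The histograms of the parts are independent and $(kd)^{-25}$-spread. If $m<(kd)^{10}$, then they are all different with probability at least $1-(kd)^{-5}$. In the other case of Lemma~\ref{l:units}(i), we apply Lemma~\ref{l:primitive}. Either way, the unit is bad with probability at most $(kd)^{-5}$.

Let $U$ be the union of the nodes of all bad units. The upper nodes that contain a cell $w$ have children of sizes at least $|w|,2|w|,4|w|,\dots$, and each lies in at most one unit. Hence
\[
\Pr(w\subseteq U)\leq2(k|w|)^{-5}.
\]
If $b(w)=b^*(w)$ for all cells $w\subseteq U$, then Lemma~\ref{l:labels} shows that every element preserving the labels respects the bad units too. Given $a$, this event has probability at least $\prod_{w\subseteq U}(4X(|w|)^{10})^{-1}$. By Jensen's inequality, its probability is at least
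\[
\exp\Bigl(-\sum_w2(k|w|)^{-5}\log\bigl(4X(|w|)^{10}\bigr)\Bigr)\geq e^{-\nu/k}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{s:proof}

Let $F^+(G,k)$ be obtained from \eqref{e:F} by replacing the factor $Y(G,k)$ with $Y(G,k+1)$. The stacks and the factors $F(\cS)$ are left unchanged. We will repeatedly use the inequality $(x)_m\leq(x/y)^m(y)_m$, which is valid for $0\leq x\leq y$. If $G$ has $r\geq1$ twin classes, containing $n_0$ points in total, then it gives
\begin{equation}\label{e:twins}
Y(G,k-c)\leq e^{-(n_0+2)/k}\,Y(G,k),\qquad Y(G,k+1)\geq e^{1/k}\,Y(G,k).
\end{equation}
In particular, $F^+(G,k)\geq F(G,k)$. We prove Theorem~\ref{t:count} in the following form, which is suited to induction.

\begin{proposition}\label{p:main}
Every permutation group $G$ of degree $n\geq1$ satisfies
\[
A(G,k-c)\leq e^{-(n+1)/k}F(G,k)\qquad\text{and}\qquad A(G,K)\geq e^{(n+1)/k}F^+(G,k).
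\]
\end{proposition}

The next two lemmas treat a single stack $\cS$ of $G$, with $m$ sheets of size $d\geq2$, support $B$ and local group $L$. We assume in both that Proposition~\ref{p:main} holds for all groups of degree $d$. Put $\gamma=F(L,k)/|L|$, so that $F(\cS)=|L|^m(\gamma)_m$. If $d<d_0$, then $L$ has no stacks and $\gamma=k^d/|L|\geq k^2/d!$. Using Lemma~\ref{l:stack}, we regard a colouring of $B$ as a sequence of $m$ colourings of $\Delta$.

\begin{lemma}\label{l:upper}
At most $e^{-(|B|+1)/k}F(\cS)$ of the $(k-c)$-colourings of $B$ are distinguishing for $G_{(\Omega\setminus B)}$.
\end{lemma}

\begin{proof}
Consider such a colouring. If three of its terms lie in one $L$-orbit, or if there are two disjoint pairs of $L$-equivalent terms, then by Lemma~\ref{l:stack}(i) and (ii) it is preserved by an element of $G_{(\Omega\setminus B)}$ that induces a $3$-cycle or a double transposition on the sheets. Hence at most one pair of terms is $L$-equivalent.

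First assume that $d\geq d_0$, so $m\geq(kd)^{10}$. Suppose that more than $d^2$ terms are not distinguishing for $L$, and for each of these choose $l_i\in L\setminus\{1\}$ preserving it. The natural homomorphism from the direct product of the groups $\langle l_i\rangle$ to $L/L'$ has non-trivial kernel, since $2^{d^2}>d!$. By Lemma~\ref{l:stack}(ii), this gives a non-identity element preserving the colouring, a contradiction.

Therefore, after we delete $j=d^2+1$ suitable terms, the others lie in distinct regular $L$-orbits. The number $\gamma_-$ of regular orbits is at most $e^{-(d+1)/k}\gamma$, by hypothesis. The number of colourings is at most
\[
m^jk^{dj}|L|^{m-j}(\gamma_-)_{m-j}.
\]
If this is non-zero, then $\gamma_-\geq m-j$ and so $\gamma\geq m$. It is then at most $m^jk^{dj}e^{-(d+1)(m-j)/k}F(\cS)$. This suffices, because $m/k\geq m^{0.9}$, while $j\leq2m^{0.2}$ and $kd\leq m^{0.1}$.

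Now assume that $d<d_0$, and let $\gamma_-$ be the number of all $L$-orbits on $(k-c)$-colourings. Counting injective and non-injective colourings separately,
\[
\gamma_-\leq(k-c)^d/|L|+d^2k^{d-1}\leq e^{-c/(2k)}\gamma.
\]
In particular, $\gamma\geq\gamma_-+1$. The number of colourings is at most $|L|^m\bigl((\gamma_-)_m+\binom m2(\gamma_-)_{m-1}\bigr)$. If this is non-zero, then $\gamma\geq m$, and it is at most
\[
e^{-c(m-1)/(2k)}\Bigl(1+\frac{m^2}{\gamma-m+1}\Bigr)F(\cS).
\]
If $m\leq\gamma/2$, then the middle factor is at most $1+2\,d!\,(m/k)^2\leq e^{Cm/k}$. If $m>\gamma/2\geq k^2/(2\,d!)$, then it is at most $1+m^2\leq e^{m/k}$. Since $|B|<d_0m$ and $c$ is large, the result follows.
\end{proof}

\begin{lemma}\label{l:lower}
If $F(\cS)>0$, then $A(G^B,K)\geq e^{(|B|+2)/k}F(\cS)$, and $G^B$ has at least $(k|B|)^{500}$ regular orbits on $K$-colourings.
\end{lemma}

\begin{proof}
We have $\gamma>m-1$. The group $Q=N_{\sym(\Delta)}(L)/L$ acts on the set $\mathcal O$ of regular $L$-orbits on $K$-colourings of $\Delta$. Call an $m$-subset of $\mathcal O$ \emph{rigid} if its setwise stabiliser in $Q$ is trivial. A rigid set gives $m!\,|L|^m$ colourings of $B$. By Lemma~\ref{l:stack}(iii), these are distinguishing for $G^B$, and $G^B$-equivalent colourings come from $Q$-equivalent sets.

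We will find a \emph{pool} of $\eta\geq\gamma$ members of $\mathcal O$ such that a proportion at least $1-\varepsilon$ of its $m$-subsets are rigid. It will follow that
\begin{equation}\label{e:pool}
A(G^B,K)\geq(1-\varepsilon)(\eta/\gamma)^mF(\cS),\qquad \frac{A(G^B,K)}{|G^B|}\geq\frac{1-\varepsilon}{d!}\binom\eta m.
\end{equation}

First assume that $d<d_0$, and let the pool consist of the orbits of injective colourings. Then $\eta=(K)_d/|L|\geq(1+c/(2k))^d\gamma$. Thus $m$ and $\eta-m$ are both at least $10^4$, so $\binom\eta m\geq(\eta/10^4)^{10^4}$. Moreover, $\eta\geq\max\{k,m,d\}$. The group $Q$ acts semiregularly on the pool, so an element of prime order $p$ fixes at most $\binom\eta m^{1/p}$ of its $m$-subsets. We may therefore take $\varepsilon=1/k$, and the lemma follows from \eqref{e:pool}.

Now assume that $d\geq d_0$, and put $\eta=\lceil e^{(d+1)/k}\gamma\rceil$. By hypothesis, $\eta\leq|\mathcal O|\leq K^d$. Also $\eta-m\geq\eta/k$.

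Let $Lh$ be a non-identity element of $Q$, and let $H=\langle L,h\rangle$. If a colouring is distinguishing for $H$, then its $L$-orbit lies in $\mathcal O$ and is moved by $Lh$. Lemma~\ref{l:cyclic} gives $F^+(H,k)\geq F(L,k)/d^2$. Applying Proposition~\ref{p:main} to $H$, we deduce that $Lh$ moves at least
\[
A(H,K)/|L|\geq e^{(d+1)/k}\gamma/d^2\geq\eta/(2d^2)
\]
members of $\mathcal O$. Subgroup chains in $Q$ have length at most $d^2$. Hence we can greedily choose $\lfloor\eta/(2d^4)\rfloor$ disjoint bases for $Q$ on $\mathcal O$, each of size at most $d^2$. Let the pool be any $\eta$-subset of $\mathcal O$ that contains all of these bases.

Each non-identity $z\in Q$ moves at least $\eta/(4d^4)$ members of the pool. So there are at least $\eta/(12d^4)$ disjoint pairs $\{o,o^z\}$ with $o$ in the pool and $o^z\neq o$. Select the members of the pool independently with probability $\theta=m/\eta$, noting that $\min\{\theta,1-\theta\}\geq m/(k\eta)$. The selected set contains exactly one member of a given pair with probability at least $\min\{\theta,1-\theta\}$, so it is $z$-invariant with probability at most $\exp(-m/(12kd^4))$. It has size $m$ with probability at least $1/(\eta+1)$. Since $m\geq(kd)^{10}$, the proportion of $m$-subsets that are not rigid is at most
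\[
d!\,(K^d+1)\exp\bigl(-m/(12kd^4)\bigr)\leq1/2.
\]
Finally, $(\eta/\gamma)^m\geq e^{(|B|+m)/k}$ and $\binom\eta m\geq2^{m/k}$. The lemma follows from \eqref{e:pool} with $\varepsilon=1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main} and Theorem~\ref{t:count}]
We use induction on $n$, so Lemmas~\ref{l:upper} and~\ref{l:lower} apply to the stacks of $G$.

A distinguishing colouring for $G$ restricts to a distinguishing colouring for $G_0$ on the union of the twin classes. It also restricts to one for $G_{(\Omega\setminus B)}$ on the support $B$ of each other maximal stack. Each of the remaining $n_1$ points has $k-c\leq e^{-2/k}k$ possible colours. Multiplying the bounds from \eqref{e:twins} and Lemma~\ref{l:upper} gives the first inequality.

For the second, we may assume that $F^+(G,k)>0$. Fix a free set $I$ whose term in $Y(G,k+1)$ is non-zero, so $m_i\leq k+2$ for all $i$. The corresponding term of $F^+(G,k)$ is a product $\prod_wF_w$ over the cells $w$. Here $F_w$ is the factor for $w$ in \eqref{e:Y}, with $x=k+1$, if $w$ is a twin class. It is $F(\cS)$ if $w$ is the support of another maximal stack $\cS$, and it is $k^{|w|}$ otherwise.

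We now define the \emph{admissible} $K$-colourings of a cell and divide them into \emph{types}. A colouring of a twin class $B_i$ is admissible if it has exactly one pair of equal colours when $i\in I$, and no such pair when $i\notin I$. Its type is its multiset of colours. A colouring of any other cell $w$ is admissible if it is distinguishing for $G^w$. Its type is the $G$-orbit of the pair consisting of $w$ and the colouring.

In each cell, all types contain equally many admissible colourings. We claim that there are at least $e^{(|w|+2)/k}F_w$ admissible colourings and at least $X(|w|)^{20}$ types. For a twin class, the first bound follows by comparing falling factorials. The second follows from \eqref{e:X}, since there are at least $\binom K{10^4}$ types. For the other cells, both bounds follow from Lemmas~\ref{l:small} and~\ref{l:lower}, together with \eqref{e:X}.

Distribute the types of each cell as evenly as possible among the labels in $[X^{10}]\times[X^{10}]$. Do this so that cells in one $G$-orbit give the same label to the same type. Choose a uniformly random admissible colouring of each cell, independently. The labels are then as in Section~\ref{s:probability}, and every element of $G$ that preserves the colouring preserves the labels.

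Suppose that the conclusion of Lemma~\ref{l:random} holds, and that $g\in G$ preserves the colouring. By admissibility, $g$ acts trivially on every cell that it fixes, other than twin classes. Lemma~\ref{l:units}(ii) now shows that $g$ fixes every cell, so $g\in G_0$. Since $I$ is free, $g=1$. We have therefore found at least
\[
e^{-\nu/k}\prod_we^{(|w|+2)/k}F_w\geq e^{(n+1)/k}\prod_wF_w
\]
distinguishing colourings. Different sets $I$ give different colourings, and summing over $I$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $G$ have degree $n$. By Theorem~\ref{t:count}, $F(G,k)>0$ for all $k\geq\max\{k_0,n+c\}$, so $\delta=\delta(G)$ is well defined. The same theorem gives $D(G)\leq\max\{\delta,k_0\}+c$. If $\delta>k_0$, then $F(G,\delta-1)=0$, so $A(G,\delta-1-c)=0$ and $D(G)\geq\delta-c$. Thus we can take $c_0=k_0+c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:obstruction}]
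If $D(G)>k+c$, then $F(G,k)=0$. One possibility is that $Y(G,k)=0$. Then some twin class has more than $k$ points, and it is the support of the required stack. Otherwise some stack with $d\geq2$ satisfies $A(L,k-c)\leq F(L,k)\leq(m-1)|L|$. This proves (i).

Now let $\cS$ be a stack as in (ii). If $d=1$, then $m>k+c$ and $D(G)\geq D(\alt(m))=m-1$. If $d\geq2$, then $F(L,k)\leq A(L,k+c)\leq(m-1)|L|$, so $F(\cS)=0$. By Lemma~\ref{l:upper}, $A(G,k-c)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:algorithm}]
Orders, orbits, pointwise stabilisers and a composition series $G=N_0>N_1>\dots>1$ can be computed in polynomial time \cite{luks,seress_book}. We first show how to find the $k$-stacks.

Let $\cS$ be a stack with support $B$, and put $M_i=N_i\cap G_{(\Omega\setminus B)}$. Let $i$ be the last index for which $M_i$ acts non-trivially on $\cS$, so $M_i$ induces at least $\alt(\cS)$. Take $z\in N_{i+1}$ and $x,y\in M_i$. If $B^z\neq B$, then $[x,y]=[[z,x],y]\in M_{i+1}$ for all such $x$ and $y$, which is impossible. So $B^z=B$ and $[z,x]\in M_{i+1}$, and it follows that $z$ fixes every sheet.

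The $N_i$-conjugates of $M_i$ with different supports commute, and their images generate the simple group $N_i/N_{i+1}$. The image of $M_i$ is non-abelian, so $N_i$ stabilises $B$ and $N_i=M_iN_{i+1}$. Therefore $B$ is the union of the $N_i$-orbits on which $N_{i+1}$ is intransitive. By Lemma~\ref{l:stack}(i), applied to $N_i$, two $N_{i+1}$-orbits in $B$ lie in the same sheet exactly when they have the same stabiliser in $N_i$. Each $i$ thus yields at most one candidate, which we can test for (S1) and (S2). We can then compute the local groups and the groups $G_0$, and continue recursively.

Next we approximate $Y(G,k)$. The free sets are the independent sets of a binary matroid. If some $m_i>k+1$, then $Y(G,k)=0$, and the indices with $m_i=k+1$ must belong to $I$. After we contract these indices, \eqref{e:Y} becomes a known multiple of the total weight of the independent sets, where the element $i$ has weight $\binom{m_i}2/(k-m_i+1)$. Scale and round the weights, and replace each element by polynomially many parallel copies. The problem then reduces to counting the independent sets of each size in a binary matroid, and for this Anari, Liu, Oveis Gharan and Vinzant \cite{alov} give a fully polynomial randomised approximation scheme. Hence, with high probability, we can find every value of $Y$ needed in the recursion to within a factor of $e^{1/k}$.

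The factor $Y(G,k)$ enters the proof of Proposition~\ref{p:main} only through \eqref{e:twins} and Lemma~\ref{l:cyclic}, and each of these has a factor of $e^{1/k}$ to spare. So Theorem~\ref{t:count} remains true for the function $\tilde F$ obtained by using these approximations in \eqref{e:F}. We output the least $k\geq k_0$ with $\tilde F(G,k)>0$. This is at most $\max\{k_0,n+c\}$, and it differs from $D(G)$ by at most $k_0+c$.

For a graph, we first compute generators of its automorphism group in quasipolynomial time, using Babai's algorithm \cite{babai}.
\end{proof}

\end{document}
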